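\documentclass[12pt,reqno]{amsart}
\usepackage{mathtools,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}
\usepackage[margin=1in]{geometry}

\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the reduction rule for Demazure modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For $V_\lambda^w$ a Demazure module of a complex reductive group, Besson, Jeralds, and Kiers showed that the multiplicities along a face of the weight polytope are those of a Demazure module for a Levi subgroup. We give an elementary proof: $V_\lambda^w$ lies in a cyclic module for a conjugate Borel subalgebra and contains its generator, and the weight spaces on the face can be read off from this.
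\end{abstract}
\maketitle

\section{Introduction}

\subsection{Reduction rules}
Let $G$ be a complex reductive group. When the data of a multiplicity problem for $G$ lie on the boundary of the region where the multiplicity can be nonzero, the answer can often be computed in a Levi subgroup. Such \textit{reduction rules} are known for weight multiplicities of irreducible representations \cite{BZ}, for tensor products \cite{Roth}, and for restrictions to reductive subgroups \cite{Res}. The last two are proved by geometric methods. The first has an elementary explanation: a highest weight module is spanned by monomials in negative root vectors applied to one vector, and such a monomial stays on a face through the highest weight only if all of its roots are parallel to that face. The purpose of this note is to make the same explanation work for Demazure modules.

\subsection{The rule for Demazure modules}
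In \cite{BJK1}, Besson, Jeralds, and Kiers studied the convex hull $P_\lambda^w$ of the weights of a Demazure module $V_\lambda^w$. They showed that its faces $\mathcal{F}(v,\eta)$, indexed by a dominant coweight $\eta$ and a minimum-length representative $v\in W^\eta$, are weight polytopes of Demazure modules for Levi subgroups. In \cite{BJK2} they proved that the multiplicities agree as well. The notation in their theorem is recalled in Sections \ref{Notation} and \ref{Faces}.

\begin{theorem}[{\cite[Theorems 1.1 and 3.8]{BJK2}}]\label{Main}
Set $L:=\dot vL_\eta\dot v^{-1}$,
$$
w_L:=v\,\pi_\eta(w^{-1}\ast v)^{-1}v^{-1},\qquad \lambda_L:=v\,\pi^\eta(w^{-1}\ast v)^{-1}\lambda .
$$
Then $\dim V_\lambda^w(\mu)=\dim V_{\lambda_L}^{w_L}(\mu)$ for every weight $\mu\in\mathcal{F}(v,\eta)$.
\end{theorem}

Here $\lambda_L$ is as in \cite[Proposition 3.6 and Theorem 3.8]{BJK2}. The introduction of that paper omits the inverse, which is a misprint (see Example \ref{Ex}).

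The proof in \cite{BJK2} has two parts, which meet at an intermediate Demazure module $V_\lambda^q$. The first follows Roth and studies the ideal sheaf of a Schubert variety of $L$ inside one of $G$. The second is an induction with the Demazure character formula, in which cancellations are ruled out using the vertices and inequalities of $P_\lambda^w$ found in \cite{BJK1}. We replace both parts by the chain
$$
V_{\lambda_L}^{w_L}=U(\fb_L)u_q\ \subseteq\ V_\lambda^q\ \subseteq\ V_\lambda^w\ \subseteq\ U(\operatorname{Ad}(\dot v)\fb)\,u_q ,
$$
where $u_q$ is the extremal vector of weight $q\lambda$. The two ends have the same generator, and the argument with monomials shows that they agree on the face. This gives equalities of weight spaces inside $V_\lambda$ (Theorem \ref{Precise}). It uses no Schubert varieties, no character formula, and no results about $P_\lambda^w$.

The ingredients have the following sources. The element $q$ and the first two inclusions come from \cite[Proposition 7.9]{BJK1}; we prove them again below. The last inclusion is the module version of the standard fact $B\dot xB\dot yB\subseteq\overline{B(x\ast y)B}$, and its use here was suggested by \cite[Theorem 5.6]{BJK2}, which passes from $w$ to $v^{-1}\ast w$ at the level of characters. Pairing a sum of roots with a coweight is the usual way to study faces of highest weight modules (see, for instance, \cite[Section 4]{DK}), and it is applied to functions on a Schubert cell in \cite[Section 4.4]{BJK2}. What we add is the observation that the last inclusion reduces the entire theorem to this pairing.

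\subsection{Outline of the paper}
Section \ref{Notation} lists the standard facts we use. Section \ref{Faces} realizes $V_{\lambda_L}^{w_L}$ inside $V_\lambda$ and states the precise result, which is proved in Section \ref{Proof}.

\section{Notation and preliminaries}\label{Notation}

\subsection{Reductive groups}
Fix a connected complex reductive group $G$, a Borel subgroup $B$, and a maximal torus $T\subseteq B$. We write $\fb$ for the Lie algebra of $B$, $\Phi^+\subseteq\Phi$ for the positive roots and the roots, $\fg_\beta$ for the root spaces, and $M(\mu)$ for the $\mu$-weight space of a $T$-module $M$. For $x$ in the Weyl group $W$, let $\dot x\in N_G(T)$ be a lift.

The centralizer of a dominant coweight $\eta$ is a Levi subgroup $L_\eta$, with positive roots $\Phi_\eta^+=\{\beta\in\Phi^+:\langle\beta,\eta\rangle=0\}$. Its Weyl group $W_\eta$ fixes $\eta$.

\subsection{Weyl group combinatorics}
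The minimum-length representatives of $W/W_\eta$ form the set $W^\eta=\{x\in W: x\Phi_\eta^+\subseteq\Phi^+\}$. Each $x\in W$ factors uniquely as $x=\pi^\eta(x)\pi_\eta(x)$ with $\pi^\eta(x)\in W^\eta$ and $\pi_\eta(x)\in W_\eta$.

We use the following properties of the Demazure product $\ast$ (see \cite[Section 3]{BM}). For a simple reflection $s$, the element $s\ast y$ is the longer of $y$ and $sy$. For a reduced word $x=s_{i_1}\cdots s_{i_k}$,
\begin{equation}\label{DemProd}
x\ast y=s_{i_1}\ast(s_{i_2}\ast\cdots\ast(s_{i_k}\ast y)\cdots).
\end{equation}
In particular $x\ast e=x$, and $x\ast y=x'y$ for some $x'\le x$ in the Bruhat order. Finally, $(x\ast y)^{-1}=y^{-1}\ast x^{-1}$.

\subsection{Demazure modules}
Let $V_\lambda$ be the irreducible $G$-module of highest weight $\lambda$, with highest weight vector $u_e$, and put $u_x:=\dot xu_e$. This vector has weight $x\lambda$ and depends on the lift only up to a scalar. Since positive root vectors kill $u_e$,
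\begin{equation}\label{Kill}
\fg_\beta u_x=0\qquad\text{whenever } x^{-1}\beta\in\Phi^+ .
\end{equation}
The \textit{Demazure module} attached to $x$ is $V_\lambda^x:=U(\fb)u_x\subseteq V_\lambda$. We will not need its equivalent description by sections on a Schubert variety \cite[Chapter 8]{Kum}.

\section{Faces of Demazure weight polytopes}\label{Faces}

From now on, fix $w\in W$, a dominant coweight $\eta$, and $v\in W^\eta$.

\begin{definition}[{\cite[Definitions 3.1 and 3.5]{BJK2}}]
The polytope $P_\lambda^w$ is the rational convex hull of the weights of $V_\lambda^w$, and
$$
\mathcal{F}(v,\eta):=\{\mu\in P_\lambda^w:\langle\mu,v\eta\rangle=\langle\lambda,\pi^\eta(w^{-1}\ast v)\eta\rangle\}.
$$
\end{definition}

Define $q\in W$ by $w^{-1}\ast v=q^{-1}v$. The properties of $\ast$ listed above give
\begin{equation}\label{q}
q\le w\qquad\text{and}\qquad v^{-1}\ast w=v^{-1}q .
\end{equation}
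Since $W_\eta$ fixes $\eta$, we have $\pi^\eta(w^{-1}\ast v)\eta=q^{-1}v\eta$, so the equation of the face is
\begin{equation}\label{FaceEq}
\langle\mu-q\lambda,v\eta\rangle=0 .
\end{equation}

Let $L$, $w_L$, and $\lambda_L$ be as in Theorem \ref{Main}. The Borel subgroup $B_L:=\dot v(B\cap L_\eta)\dot v^{-1}$ of $L$ has roots $v\Phi_\eta^+\subseteq\Phi^+$, so its Lie algebra $\fb_L$ lies in $\fb$. We first place the Demazure module for $B_L$ inside $V_\lambda$, as is done in \cite[Proposition 7.9]{BJK1}.

\begin{proposition}\label{Levi}
The weight $\lambda_L$ is dominant for $B_L$, and $V_{\lambda_L}^{w_L}\cong U(\fb_L)u_q$ as $B_L$-modules.
\end{proposition}

\begin{proof}
Put $z:=v\,\pi^\eta(w^{-1}\ast v)^{-1}$, so that $z\lambda=\lambda_L$ and $w_Lz=v(w^{-1}\ast v)^{-1}=q$. As $z^{-1}v\in W^\eta$, we have $z^{-1}(v\Phi_\eta^+)\subseteq\Phi^+$. By \eqref{Kill}, $u_z$ is therefore a highest weight vector for $L$ in the finite-dimensional module $V_\lambda$, and it generates an irreducible $L$-module of highest weight $\lambda_L$. The extremal vector $\dot w_Lu_z$ of this module is a nonzero multiple of $u_q$.
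\end{proof}

We identify $V_{\lambda_L}^{w_L}$ with $U(\fb_L)u_q$. Taking dimensions in the next statement gives Theorem \ref{Main}, as well as both parts of \cite[Theorem 3.8]{BJK2}.

\begin{theorem}\label{Precise}
Let $\mu$ be a character of $T$ satisfying \eqref{FaceEq}, for instance a weight on $\mathcal{F}(v,\eta)$. Then, as subspaces of $V_\lambda$,
$$
V_{\lambda_L}^{w_L}(\mu)=V_\lambda^q(\mu)=V_\lambda^w(\mu).
$$
\end{theorem}

\begin{example}\label{Ex}
Take $G=GL_3$, $\lambda=(2,1,0)$, and $w=s_1s_2$. The weights of $V_\lambda^w$ are
$$
(2,1,0),\quad(1,2,0),\quad(2,0,1),\quad(1,1,1),\quad(0,2,1),
$$
each with multiplicity one. For $\eta=(1,0,0)$ and $v=s_2s_1$ we find $L=GL_2\times GL_1$ and $w^{-1}\ast v=(s_2s_1)s_2$, whence $q=w_L=s_1$ and $\lambda_L=\lambda$. The face is $\mu_3=0$. It contains the first two weights, which are those of $V_{\lambda_L}^{w_L}$. Without the inverse, the formula for $\lambda_L$ would give $(0,2,1)$, which is not dominant for $B_L$.
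\end{example}

\section{Proof of Theorem \ref{Precise}}\label{Proof}

We need one standard lemma, whose proof we include.

\begin{lemma}\label{Translate}
For $x,x',y\in W$ with $x'\le x$, we have $\dot x'\,V_\lambda^y\subseteq V_\lambda^{x\ast y}$.
\end{lemma}

\begin{proof}
Write $x'$ as a subword of a reduced word for $x$ and apply the letters one at a time. By \eqref{DemProd}, it is enough to show that $V_\lambda^{s\ast y}$ contains both $V_\lambda^y$ and $\dot sV_\lambda^y$ when $s$ is the reflection in a simple root $\alpha$.

Let $t:=s\ast y$. Since $st<t$, the root $t^{-1}(-\alpha)$ is positive, so $\fg_{-\alpha}u_t=0$ by \eqref{Kill}. The Poincar\'e--Birkhoff--Witt theorem for the parabolic subalgebra $\fp=\fb\oplus\fg_{-\alpha}$ now gives
$$
U(\fp)u_t=U(\fb)U(\fg_{-\alpha})u_t=V_\lambda^t .
$$
Thus $V_\lambda^t$ is stable under $\fp$, and hence under $\dot s$. As $y\in\{t,st\}$, it contains $u_y$, and so it contains $V_\lambda^y$ and $\dot sV_\lambda^y$.
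\end{proof}

\begin{proof}[Proof of Theorem \ref{Precise}]
By Lemma \ref{Translate} and \eqref{q}, we have $u_q\in\dot qV_\lambda^e\subseteq V_\lambda^w$ and $\dot v^{-1}V_\lambda^w\subseteq V_\lambda^{v^{-1}q}$. Therefore
\begin{equation}\label{Chain}
U(\fb_L)u_q\ \subseteq\ V_\lambda^q\ \subseteq\ V_\lambda^w\ \subseteq\ \dot vV_\lambda^{v^{-1}q}=U(\operatorname{Ad}(\dot v)\fb)\,u_q .
\end{equation}
The $\mu$-weight space of the last term is spanned by the vectors $E_1\cdots E_k\,u_q$, where $k\ge0$, $E_j\in\fg_{v\beta_j}$, $\beta_j\in\Phi^+$, and $\mu=q\lambda+v\beta_1+\dots+v\beta_k$. For such a vector,
\begin{equation}\label{Count}
\langle\mu-q\lambda,v\eta\rangle=\langle\beta_1,\eta\rangle+\dots+\langle\beta_k,\eta\rangle .
\end{equation}
The left side is zero by \eqref{FaceEq}, and each term on the right is nonnegative because $\eta$ is dominant. So every $\beta_j$ lies in $\Phi_\eta^+$, that is, every $E_j$ lies in $\fb_L$. The vector then belongs to the first term of \eqref{Chain}. Hence all terms of \eqref{Chain} have the same $\mu$-weight space.
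\end{proof}

\begin{remark}
The proof also recovers two results of \cite{BJK1}. By \eqref{Chain} and \eqref{Count}, every weight $\mu$ of $V_\lambda^w$ satisfies $\langle\mu,v\eta\rangle\ge\langle q\lambda,v\eta\rangle=\langle\lambda,(w^{-1}\ast v)\eta\rangle$, with equality exactly when $\mu$ is a weight of $U(\fb_L)u_q$. Taking convex hulls, this inequality holds on $P_\lambda^w$, and $\mathcal{F}(v,\eta)$ is the weight polytope of $V_{\lambda_L}^{w_L}$.
\end{remark}

\end{document}
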